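\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GamL}{\Gamma\mathrm{L}_1}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Skew braces and Hall normal subgroups]{Skew Braces Whose
Multiplicative Group Has Only Hall Normal Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

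\begin{abstract}
Let $M$ be a finite metabelian group in which every normal subgroup is a
Hall subgroup, and let $A$ be any soluble group of the same order. We give
a formula for the number of isomorphism classes of skew braces with
multiplicative group $M$ and additive group $A$. It extends the formula of
Alabdali and Byott for squarefree order to groups with Sylow subgroups of
arbitrary rank. Unless $M$ lies in an explicit exceptional family, no
insoluble additive group occurs. When $M$ is soluble of arbitrary derived
length, we classify the skew braces with soluble additive group
recursively.
\end{abstract}

\maketitle

\section{Introduction}

Rump \cite{Ru} introduced braces in order to study involutive
set-theoretic solutions of the Yang--Baxter equation, and Guarnieri and
Vendramin \cite{GV} introduced skew braces to reach the noninvolutive
ones. The same objects govern Hopf--Galois theory: a Galois extension with
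group $M$ has a Hopf--Galois structure of type $A$ exactly when some skew
brace has multiplicative group $M$ and additive group $A$
\cite[Appendix A]{SV}. A basic problem is therefore to find the number
$b(M,A)$ of isomorphism classes of such skew braces. Alabdali and Byott
\cite[Theorem 2.2]{AB} solved it for groups of squarefree order.

A finite group has squarefree order if and only if all its subgroups are
Hall subgroups. In this paper we ask this only of the \emph{normal}
subgroups, and only in the multiplicative group. The Sylow subgroups may
then have any rank, at any number of primes. For metabelian $M$ we find
$b(M,A)$ for every soluble group $A$. Two features appear which are absent
in squarefree order: $A$ can have derived length $3$, and a prime $p$ can
contribute a power of $p$ where it contributes a factor $2$ in \cite{AB}.
We also show that $A$ is automatically soluble unless $M$ is of a very
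special form. For soluble $M$ of any derived length, we prove a structure
theorem which gives a recursive classification. The last two sections
contain examples.

We mention the closest earlier work. Skew braces of order $p^2q$ were
enumerated by Acri and Bonatto and by Campedel, Caranti and Del Corso; see
\cite{AcB,CCD}. Groups with cyclic Sylow subgroups are considered in
\cite{AP,Da}, and skew braces of squarefree order are shown to be
supersoluble in \cite{BEFPT}. Crespo, Gil-Mu\~noz, Rio and Vela
\cite{CGRV} describe coprime extensions by an ideal of prime order. Ercan
\cite{Er} studies the case where $M$ and $A$ are both Frobenius groups. In
particular, she finds $b(M,A)$ when $A$ has cyclic kernel, and when the
order is $p^aq$ with $a=\ord_q(p)$. The latter is the case of our formula
in which two primes are involved.

\section{Statement of Main Results}

We call a finite soluble group an \emph{NH-group} if all its normal
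subgroups are Hall subgroups. Equivalently, the factors of a chief series
have pairwise coprime orders. Thus quotients of NH-groups are NH-groups,
and a Sylow $p$-subgroup is isomorphic to the unique $p$-chief factor.
Repeatedly adjoining a faithful irreducible module in a new characteristic
gives NH-groups of every derived length.

We first describe the groups which occur in our formula. Fix
$n=\prod p^{n_p}$. The letters $p$, $q$, $r$ denote prime factors of $n$,
and $N$ is the product of those $p$ with $n_p=1$. Let $K_p$ be the field
of order $p^{n_p}$, with identity $1_p$. The group $\GamL(K_p)$ consists
of the maps $v\mapsto\beta\sigma(v)$ with $\beta\in K_p^\times$ and
$\sigma\in\Gal(K_p/\F_p)$; we call $\sigma$ the Galois part. If $z$ is a
group element of order dividing $N$, we write $z[q]$ for its $q$-part, so
that $z=\prod_q z[q]$.

A \emph{parameter} $(k,s)$ consists of elements $k_p\in K_p^\times$ and
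$s_p\in\Gal(K_p/\F_p)$, for each $p$, whose orders $d_p$ and $e_p$ are
coprime divisors of $N$, and which satisfy the following conditions.
\begin{itemize}
\item[(P1)] If $q\mid d_p$, then $s_p$ raises the $q$th roots of unity in
$K_p$ to the power $k_q\in\F_q^\times$. If $q\mid e_p$, then $k_q=1$.
\item[(P2)] The group $\langle s_p\rangle$ acts faithfully on
$\langle k_p\rangle$.
\end{itemize}
We put $a_{pq}=k_p[q]\,s_p[q]\in\GamL(K_p)$. At most one of the two
factors is nontrivial.

\begin{lemma}\label{groups}
\begin{itemize}
\item[(i)] Each parameter defines a soluble group $H(k,s)$ of order $n$,
with the additive groups $K_p$ as a Sylow basis, in which $1_q$ acts on
$K_p$ as $a_{pq}$ if $a_{pq}\ne1$, and $K_p$, $K_q$ commute if
$a_{pq}=a_{qp}=1$. It is metabelian if and only if $s=1$.
\item[(ii)] We have $H(k',s')\cong H(k,s)$ if and only if there are
$u\in\Z_N^\times$ and integers $l_p$ with $k'_p=k_p^{up^{l_p}}$ and
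$s'_p=s_p^u$ for all $p$.
\item[(iii)] The metabelian NH-groups of order $n$ are the groups
$H(\kappa,1)$ such that $K_p=\F_p(\kappa_p)$ for all $p$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $T$ be the direct sum of the $K_r$ with $r\mid N$ and $k_r=1$. Let
$W$ be the sum of the $K_q$ with $k_q\ne1$ and $q\mid d_p$ for some $p$,
and let $V$ be the sum of the remaining $K_p$. By (P1), nothing acts on
$T$, only $T$ acts on $W$, and $V$ acts on nothing. Also by (P1), for each
summand $K_p$ of $V$ the $a_{pq}$ satisfy the relations of $W\rtimes T$.
So we may take $H(k,s)=V\rtimes(W\rtimes T)$. If $s=1$ then $W=0$. If
$s_p\ne1$ then, by (P2), a nonabelian $p'$-group is induced on $K_p$, and
$H(k,s)$ is not metabelian.

(ii) As Sylow bases are conjugate, we may assume that an isomorphism
$H(k',s')\to H(k,s)$ restricts to maps $f_p\in\GL(K_p)$. Choose $u$ so
that $f_q$ is multiplication by $u$ for all $q\mid N$. Then
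$f_pa'_{pq}f_p^{-1}=a_{pq}^u$. A field automorphism has a nonzero fixed
vector and a nontrivial scalar does not, so $f_p$ conjugates $k'_p$ to
$k_p^u$ and $s'_p$ to $s_p^u$. Hence $k'_p$ and $k_p^u$ have the same
minimal polynomial, and $s'_p$, $s_p^u$ act alike on
$\langle k_p\rangle$. Both lie in the subgroup of order $e_p$ of the
cyclic Galois group, so they are equal by (P2). For the converse, take
$f_q=u$ for $q\mid N$ and a suitable power of the Frobenius map for the
other primes.

(iii) If $M$ is a metabelian NH-group, then $M=M'\rtimes D$, where $D$ is
an abelian NH-group and so is cyclic of squarefree order. Each Sylow
subgroup of $M'$ is an irreducible $D$-module, hence is a field
$\F_p(\kappa_p)$ on which a fixed generator of $D$ acts as $\kappa_p$. Put
$\kappa_q=1$ for $q$ dividing $|D|$. Conversely, the chief factors of such
a group are the $K_p$.
\end{proof}

Now fix a metabelian NH-group $M=H(\kappa,1)$. Let $\delta_p$ be the order
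of $\kappa_p$, and let $\gamma$ be the product of the primes with
$\kappa_p\ne1$. Define
$$\Delta=\{m\in\Z_N^\times : \text{for each $p$ there is a $j$ with }
\kappa_p^m=\kappa_p^{p^j}\}.$$
Here $j=j_p(m)$ is unique modulo $n_p$, and $j_p$ is a homomorphism.

For a group $A$ of order $n$, let $\CC(A)$ be the set of parameters with
$H(k,s)\cong A$. If it is nonempty, Lemma \ref{groups}(ii) lists its
members. They share the same $d_p$ and $e_p$, and we put
$$\Delta_A=\{m\in\Delta : m\equiv p^{j_p(m)} \ (\mathrm{mod}\ d_p)
\text{ and } m\equiv1\ (\mathrm{mod}\ e_p)\text{ for all }p\}.$$
We also write $d=\lcm_p(d_p)$, and $g$ for the product of the primes with
$k_p\ne1$.

Given a parameter $(k,s)$, let $\EE(k,s)$ be the set of families of signs
$\eps_p=\pm1$, with $\eps_p=1$ whenever $k_p=1$, such that the following
hold for all $p$, $q$.
\begin{itemize}
\item[(S1)] If $q\mid d_p$, then $\kappa_q=1$ when $\eps_q=\eps_p$, and
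$\kappa_q=k_q^{\eps_p}$ when $\eps_q=-\eps_p$.
\item[(S2)] If $q\mid e_p$, then $\kappa_q=1$.
\item[(S3)] If $\kappa_q=1$, then $s_p$ fixes $(k_p^{\eps_p}\kappa_p)[q]$.
\end{itemize}
Finally, we call $p$ \emph{resonant} if $s_p=1$ and
$k_p=\kappa_p^{p^i-1}$ for some $i$ with $0<i<n_p$. This $i=i_p$ is
unique. Let $R(k,s)$ be the set of resonant primes.

Our main result is the following. As usual, $\omega(g)$ is the number of
primes dividing $g$.

\begin{theorem}\label{main}
Let $M$ be a metabelian NH-group and let $A$ be any soluble group of the
same order. If $\CC(A)$ is empty then $b(M,A)=0$. Otherwise
$$b(M,A)=\frac1{|\Delta|}\sum_{m\in\Delta_A}\ \sum_{(k,s)\in\CC(A)}
|\EE(k,s)|\prod_{p\in R(k,s)}\frac{p^{\gcd(i_p,\,j_p(m),\,n_p)}}{2}.$$
When $A$ is metabelian, $|\EE(k,s)|$ equals $2^{\omega(g)}$ if
$\gcd(d,\gamma)=1$, and equals $0$ otherwise.
\end{theorem}

The assumption that $A$ is soluble can usually be dropped. Call $M$
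\emph{exceptional} if $n_2\ge2$, $\delta_2=2^{n_2}-1$ and $2^{n_2}+1$
divides $N$.

\begin{theorem}\label{insol}
If the metabelian NH-group $M$ is not exceptional, then $b(M,A)=0$ for
every insoluble group $A$. Thus Theorem \ref{main} holds for all groups
$A$ of order $|M|$.
\end{theorem}

Theorem \ref{main} rests on a result which holds for every derived length.

\begin{theorem}\label{tower}
Let $M$ be any NH-group. A skew brace with multiplicative group $M$ and
soluble additive group has a chain of ideals whose factors are trivial
skew braces on elementary abelian groups of pairwise coprime orders. These
skew braces are obtained, and their isomorphisms are determined, by
repeated use of Proposition \ref{ext} below. Exactly one of them, up to
isomorphism, has abelian additive group.
\end{theorem}

\begin{remark}
Two questions are left open. We have no closed formula when $M$ is not
metabelian. Nor do we count the skew braces with insoluble additive group
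when $M$ is exceptional. These can exist: the exact factorisation
$A_5=A_4C_5$ gives one with $M=A_4\times C_5$.
\end{remark}

\section{Skew Braces and Factorised Groups}

We recall the description of skew braces by factorised groups; see
\cite{BE}. A skew brace $(B,+,\ast)$ is a set with two group structures
such that $x\ast(a+b)=x\ast a-x+x\ast b$. The multiplicative group
$(B,\ast)$ acts on the additive group $(B,+)$ by
$\lambda_x(a)=-x+x\ast a$. An ideal is a $\lambda$-invariant subset which
is a normal subgroup for both operations. A skew brace is trivial if its
operations coincide.

By a \emph{triple} we mean a finite group $G$ with three given subgroups
of equal order: a normal subgroup $A$, and complements $M_0$, $M_1$ to $A$
with $M_0\cap M_1=1$. Then $G=M_0M_1$. We put $M=G/A$, and write $x_i$ for
the element of $M_i$ lying over $x\in M$. A skew brace gives the triple
$$G=(B,+)\rtimes_\lambda(B,\ast),\qquad A=(B,+),\qquad
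x_0=(0,x),\qquad x_1=(x,x).$$
Conversely, in any triple the map $x\mapsto x_1x_0^{-1}$ is a bijective
$1$-cocycle $M\to A$ for the action through $M_0$. Transporting the group
law of $A$ along it makes $M$ a skew brace. These constructions are
mutually inverse and respect isomorphisms.

We use the following standard fact \cite[VI.4.6, VI.4.7]{Hu}. If a finite
soluble group is a product of two subgroups, then, for each set of primes,
the two subgroups have Hall subgroups whose product is a Hall subgroup of
the whole group. For Sylow subgroups, solubility is not needed. For the
use of factorisations in the Sylow theory of skew braces, compare
\cite{BPP}.

\begin{lemma}\label{basis}
A soluble triple has a Sylow basis $(G_p)$ such that $M_i\cap G_p$ is a
Sylow subgroup of $M_i$ and $G_p=(M_0\cap G_p)(M_1\cap G_p)$.
\end{lemma}

\begin{proof}
For each $q$, choose Hall $q'$-subgroups of $M_0$, $M_1$ whose product is
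a Hall $q'$-subgroup of $G$. Intersecting over all $q\ne p$ gives Sylow
bases of $M_0$, $M_1$ and $G$, with the Sylow $p$-subgroups of the $M_i$
inside $G_p$. Now compare orders.
\end{proof}

\section{Sylow Subgroups and Extensions}\label{sylow}

Throughout this section, $G$ is a soluble triple, $M$ is an NH-group, and
$(G_p)$ is as in Lemma \ref{basis}. We put $A_p=A\cap G_p$ and
$P_p=O_{p',p}(G)/O_{p'}(G)$. Maps like the $c_i$ below are also used in
the proof of \cite[Lemma 2.9]{Er}.

\begin{proposition}\label{local}
The group $G_p$ is elementary abelian and maps isomorphically onto $P_p$.
As a $G$-module, $P_p=V_p\oplus U_p$, where $V_p$ is the image of $A_p$
and $U_p$ maps isomorphically onto the $p$-chief factor of $M$. The image
of $M_i\cap G_p$ is the graph of an $M_i$-homomorphism
$c_i\colon U_p\to V_p$. Each $c_i$ is zero or bijective, and $c_1-c_0$ is
bijective.
\end{proposition}

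\begin{proof}
Let bars denote images modulo $O_{p'}(G)$. Write $P=P_p=O_p(\bar G)$, so
that $C_{\bar G}(P)\le P$. Then $\bar G_p=E_0E_1$, where $E_i$ is an
abelian Sylow subgroup of $\bar M_i$. As $\bar M_i$ is an NH-group,
$P\cap\bar M_i$ is either trivial or equal to $E_i$.

Let $z=z_0z_1\ne1$ be central in $\bar G_p$, with $z_i\in E_i$. Then
$z_0=zz_1^{-1}$ commutes with both $E_0$ and $E_1$. So $z_0$ and $z_1$ are
central in $\bar G_p$, and lie in $P$. Hence $E_i\le P$ for some $i$. The
group $V=P\cap\bar A$ is nontrivial, since $\bar A\neq1$ is soluble and
$O_{p'}(\bar A)=1$, and $V\cap E_i=1$. Therefore
$P=E_i(P\cap E_{1-i})$ is larger than $E_i$, which forces
$E_{1-i}\le P$. Thus $P=\bar G_p$, $V=\bar A_p$, and $P/V$ is the
$p$-chief factor of $M$.

The Frattini subgroup $\Phi(P)$ lies in $V$. It is not equal to $V$,
because $P=VE_0\ne E_0$. As $\bar G/P$ is a $p'$-group, Maschke's theorem
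gives $P/\Phi(P)=Y\oplus U$, where $Y=V/\Phi(P)\ne0$ and $U\cong P/V$. The
image of $E_i$ is an $M_i$-invariant complement to $Y$, so it is the graph
of an $M_i$-homomorphism $c_i\colon U\to Y$. The two graphs span
$P/\Phi(P)$, so $c_1-c_0$ is surjective. Since $U$ is irreducible under
each $M_i$, a nonzero $c_i$ is injective. Hence $|Y|\ge|U|=|V|$, so
$\Phi(P)=1$, and all the assertions follow.
\end{proof}

In particular, $V_p\cong U_p$ as modules for at least one of $M_0$, $M_1$.
So $V_p$ is irreducible, and is the only $p$-chief factor of $G$ inside
$A$. We choose $U_p$ canonically. If $A$ acts nontrivially on $V_p$, then
necessarily $U_p=C_{P_p}(A)$. Otherwise $A$ acts trivially on $P_p$, and
we take $U_p$ to be the image of $M_1\cap G_p$, so that $c_1=0$.

\begin{proposition}\label{normal}
If $G\ne1$, then some $G_p$ is normal in $G$.
\end{proposition}

\begin{proof}
The Fitting subgroup $F(A)$ is normal in $G$, so it is a product of some
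of the $A_r$. Among these primes choose $p$ so that $U_p$ is lowest in a
fixed chief series of $M$. As $A_p$ is normal in $G$, it acts trivially on
every $P_q$. So $G_p$, $M_0\cap G_p$ and $M_1\cap G_p$ induce the same
group on $P_q$. It follows that $G_p$ acts nontrivially on $V_q$ if and
only if it acts nontrivially on $U_q$. In that case $U_q$ lies below
$U_p$, and so $A_q\not\le F(A)$.

Suppose that this happens for some $q$. Since $F(A)$ contains its
centraliser in $A$, the group $A_q$ acts nontrivially on some
$A_r\le F(A)$. Then $V_q$ is a $G$-chief factor of $A/C_A(A_r)$, so it is
centralised by $C_G(A_r)$. Hence $G_p$ acts nontrivially on
$A_r\cong V_r$, contrary to the previous paragraph. Thus $G_p$ centralises
every $P_q$, and $G_p\le\bigcap_{q\ne p}O_{q'}(G)=O_p(G)$.
\end{proof}

The quotient by a normal $G_p$ is again a triple, so by induction $G$ has
a Sylow tower. For $p\ne q$, one of $G_p$, $G_q$ therefore normalises the
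other. Consequently
\begin{equation}\label{norm}
G_q\text{ normalises }G_p\iff G_p\text{ acts trivially on }P_q.
\end{equation}

Fix a Sylow basis $(K_p)$ of the abstract group $M$. We can identify $G/A$
with $M$ in such a way that each $G_p$ lies over $K_p$, and this
identifies $U_p$ with $K_p$. Let $\pi_{p,i}\colon M\to\GL(V_p)$ be the
action of $M_i$ on $V_p$. We call $(V_p,\pi_{p,0},\pi_{p,1},c_0,c_1)$ the
\emph{local data} at $p$.

\begin{lemma}\label{determ}
The local data at all primes determine the triple up to isomorphism.
\end{lemma}

\begin{proof}
They give each $G_p\cong V_p\oplus K_p$, together with its intersections
with $A$, $M_0$ and $M_1$. They also give the action of $G_q$ on $P_p$,
since $G_q$ is generated by the $x_0$ and $x_1$ with $x\in K_q$. By
(\ref{norm}), they tell us whether $G_q$ normalises $G_p$, and if so the
action by conjugation is the action on $P_p$. As $G$ is an iterated
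semidirect product of the $G_p$, this is a presentation of $G$.
\end{proof}

We now reverse the passage to the quotient. Let
$(G^\flat;A^\flat,M_0^\flat,M_1^\flat)$ be a soluble triple of order prime
to $p$, with $G^\flat/A^\flat$ an NH-group. An \emph{extension datum} over
$G^\flat$ consists of an irreducible $\F_p[G^\flat/A^\flat]$-module $U$,
an $\F_p[G^\flat]$-module $V$, and $M_i^\flat$-homomorphisms
$c_i\colon U\to V$ with $c_1-c_0$ bijective. We require that $c_1=0$ if
$A^\flat$ acts trivially on $V$.

\begin{proposition}\label{ext}
Each extension datum defines a triple
$$G=(V\oplus U)\rtimes G^\flat,\quad A=V\rtimes A^\flat,\quad
M_i=\{(c_iu,u):u\in U\}\rtimes M_i^\flat$$
for which $G/A$ is an NH-group. Every nontrivial soluble triple with $G/A$
an NH-group arises in this way for some $p$. Two data for the same $p$
give isomorphic triples if and only if there are an isomorphism between
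their triples $G^\flat$, and linear bijections $h\colon V\to V'$,
$f\colon U\to U'$ compatible with it, such that $hc_i=c'_if$ for $i=0,1$.
\end{proposition}

\begin{proof}
The two graphs are complements to $V$ and meet trivially, and
$G/A=U\rtimes(G^\flat/A^\flat)$. This gives the first assertion. Given
$G$, choose $p$ by Proposition \ref{normal}, and let $G^\flat$ be a Hall
$p'$-subgroup which is a product of Hall subgroups of $M_0$ and $M_1$.
Proposition \ref{local} then supplies the datum. The triple
$G^\flat\cong G/G_p$, the modules $V=V_p$ and $U=U_p$, and the $c_i$ are
all canonically attached to the triple $G$. Hence an isomorphism of
triples induces maps as stated. The converse is clear.
\end{proof}

When $|U|=p$, one of the $c_i$ must vanish, and we recover the two kinds
of extension found in \cite{CGRV}. In higher rank both $c_i$ can be
bijective. This is the source of the resonant primes.

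\begin{proof}[Proof of Theorem \ref{tower}]
Let $G_p$ be normal in $G$. Then $A_p$ is a $\lambda$-invariant normal
subgroup of $(B,+)$. It is therefore a subgroup of $(B,\ast)$, and must be
the normal Sylow $p$-subgroup. So $A_p$ is an ideal, and it is trivial
because $G_p$ is abelian. The quotient has triple $G/G_p$, and induction
gives the chain.

Taking $V=U$, $c_0=\id$, $c_1=0$ at each step of a chief series of $M$
produces a skew brace with abelian additive group. Conversely, if $A$ is
abelian, then at each prime $c_1=0$, and $c_0$ identifies both
$\pi_{p,i}$ with the action of $M$ on $U_p$. Uniqueness now follows from
Lemma \ref{determ}.
\end{proof}

\section{Counting Skew Braces}

We return to the metabelian NH-group $M=H(\kappa,1)$, with its Sylow basis
$(K_p)$. Thus $M=M'\rtimes D$, where $D$ is the sum of the $K_q$ with
$\kappa_q=1$. The action of $M$ on its $p$-chief factor is the character
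$\mu_p\colon M\to K_p^\times$ which is trivial on $M'$ and satisfies
$\mu_p(1_q)=\kappa_p[q]$.

A \emph{labelled parameter} $X=(k,s,\eps,\nu)$ consists of a parameter
$(k,s)$, a family $\eps\in\EE(k,s)$, and, for each resonant $p$ with
$\eps_p=1$, an element $\nu_p\ne1$ of the subfield $L_p\subset K_p$ of
order $p^{\gcd(i_p,n_p)}$. The value $\nu_p=0$ is allowed.

Given $X$, define $\rho_p\colon M\to\GamL(K_p)$ to be trivial on $K_q$ for
$q\nmid N$, with
\begin{equation}\label{rho}
\rho_p(1_q)=a_{pq}^{\eps_p}\,\kappa_p[q]\qquad\text{for }q\mid N.
\end{equation}
We check that this is a homomorphism. The two factors in (\ref{rho})
commute, as $s_p[q]$ fixes all $q$th roots of unity, so
$\rho_p(1_q)^q=1$. The $\rho_p(1_q)$ with $\kappa_q=1$ commute with each
other by (S3). If $q\mid N$ and $\kappa_q\ne1$, then $\rho_p(1_q)$ is the
scalar $k_p[q]^{\eps_p}$ by (S2). When this is nontrivial, (P1) and (S1)
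show that conjugation by $\rho_p(1_r)$ raises it to the power
$k_q[r]^{\eps_p}=\kappa_q[r]$, as required.

The local data attached to $X$ are $V_p=K_p$ and
\begin{equation}\label{data}
(\pi_{p,0},\pi_{p,1},c_0,c_1)=
\begin{cases}(\mu_p,\rho_p,\id,\tau_p)&\text{if }\eps_p=1,\\
(\rho_p,\mu_p,0,\id)&\text{if }\eps_p=-1.\end{cases}
\end{equation}
Here $\tau_p=0$ unless $p$ is resonant. For resonant $p$ we take
$\tau_p(v)=\beta v^{p^{i_p}}$, where $\beta\in K_p$ is a chosen element
with norm $\nu_p$ in $L_p$. Then $\tau_p$ intertwines $\mu_p$ with
$\rho_p$. By Hilbert's Theorem 90, the condition $\nu_p\ne1$ says exactly
that $\tau_p-\id$ is bijective.

Substituting (\ref{rho}) and (\ref{data}) at the prime $q$, we see that
(S1) is equivalent to the following: whenever $q\mid d_p$ and $r\mid N$,
\begin{equation}\label{S1}
\bigl(\pi_{q,0}(1_r),\pi_{q,1}(1_r)\bigr)=
\begin{cases}(1,\,k_q[r])&\text{if }\eps_p=1,\\
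(k_q[r]^{-1},\,1)&\text{if }\eps_p=-1.\end{cases}
\end{equation}

To show that no other local data occur, we need a fact about linear
groups.

\begin{lemma}\label{semilinear}
Let $V$ be a finite $\F_p$-space, and let $\Gamma\le\GL(V)$ be a soluble
$p'$-group with abelian Sylow subgroups. Let $C\le\Gamma$ be an
irreducible cyclic subgroup of squarefree order, and let $K$ be the field
$\F_p[C]$. Then $C\le F(\Gamma)\le K^\times$ and $\Gamma\le\GamL(K)$.
\end{lemma}

\begin{proof}
The group $F=F(\Gamma)$ is abelian and self-centralising. Let $c\in C$
have prime order $r$. As $c$ is a scalar other than $1$, it does not have
the eigenvalue $1$. Suppose that $Y=[F,c]\ne1$. Since $c$ centralises the
$r$-part of $F$, the group $Y$ has order prime to $r$ and $C_Y(c)=1$. So
$c$ fixes no nontrivial character of $Y$. Over $\overline{\F}_p$, take an
eigenvector $v$ for $Y$ with nontrivial character. The vectors
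$v,cv,\dots,c^{r-1}v$ belong to distinct characters, so their sum is a
nonzero vector fixed by $c$. This contradiction shows that $c\in F$.

Hence $C\le F$. As $F$ centralises $C$, we have $F\le K^\times$. Thus
$K=\F_p[F]$ is normalised by $\Gamma$.
\end{proof}

For $q\mid N$, let $t_q=(1_q)_1(1_q)_0^{-1}$. This is a generator of
$A_q$.

\begin{lemma}\label{necessary}
For a suitable identification of $G/A$ with $M$, the local data of a
soluble triple with $G/A\cong M$ are those attached to a labelled
parameter.
\end{lemma}

\begin{proof}
Start with an identification as in \S\ref{sylow}, and fix $p$. If
$c_0\ne0$, put $\eps_p=1$ and identify $V_p$ with $K_p$ by $c_0$.
Otherwise put $\eps_p=-1$ and use $c_1$. The corresponding $\pi_{p,i}$
becomes $\mu_p$; call the other one $\rho_p$. Let $\Gamma$ and $\Gamma_A$
be the images of $G$ and $A$ in $\GL(K_p)$. By Lemma \ref{semilinear},
$\Gamma\le\GamL(K_p)$.

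If $q$ divides $|\Gamma_A|$, then $V_q$ is a chief factor of the
metacyclic group $\Gamma$, so $q\mid N$. Thus $\rho_p$ is trivial on $K_q$
for $q\nmid N$. For $q\mid N$, let $a_{pq}$ be the image of $t_q$ in
$\Gamma_A$. As $G_q$ is abelian, (\ref{rho}) holds. Let $k_p$ be the
product of those $a_{pq}$ which are scalars, let $d_p$ be its order, and
let $e_p$ be the product of the primes $r$ for which $a_{pr}$ is not a
scalar.

If $p\nmid N$, then multiplying $K_p$ by a nonzero scalar and fixing the
other $K_q$ is an automorphism of $M$. Changing our identification by it
conjugates the data at $p$ by that scalar, and leaves the data at the
other primes unchanged. We call this \emph{rescaling}.

For $r\mid e_p$, the module $V_r$ is a section of the image of $G$ in the
abelian group $\Gal(K_p/\F_p)$. So $G$ acts trivially on $V_r$, and hence
on $U_r$. This gives $k_r=\kappa_r=1$, which is (S2) and the second half
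of (P1). By (\ref{norm}), the $a_{pr}$ with $r\mid e_p$ commute. Their
product has order $e_p$, and so does its Galois part $s_p$. By Hilbert's
Theorem 90, the product is conjugate to $s_p$ by a scalar. After
rescaling, we therefore have $a_{pq}=k_p[q]s_p[q]$ for all $q$. We do this
for every $p$.

If $q\mid d_p$, then $V_q$ is $G$-isomorphic to the subgroup
$\langle k_p[q]\rangle$ of $\Gamma$, on which $G$ acts through Galois
parts. The images of $t_r$, and the elements $\mu_p(1_r)$ and
$\rho_p(1_r)$, have Galois parts $s_p[r]$, $1$ and $s_p[r]^{\eps_p}$
respectively. The first of these gives the rest of (P1). The other two
give (\ref{S1}), and so (S1).

The commutator $s_p(\kappa_p)\kappa_p^{-1}$ is a scalar in the normal
subgroup $\Gamma_A$, so its order divides $d_p$. Hence $s_p$ fixes
$\kappa_p[q]$ whenever $q\nmid d_p$. This is (S3) for such $q$. Since
$\kappa_p$ generates $K_p$, it also gives (P2). If $q\mid d_p$ and
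$\kappa_q=1$, then $1_q$ commutes in $D$ with $1_r$ for all $r\mid e_p$.
So the scalar $\rho_p(1_q)$ is fixed by every $s_p[r]$, which completes
(S3).

Finally, suppose that $c_0$ and $c_1$ are both nonzero. Then $\eps_p=1$
and $\rho_p=c_1\mu_pc_1^{-1}$. By Lemma \ref{semilinear}, the irreducible
cyclic group $\rho_p(M)$ lies in $F(\Gamma)\le K_p^\times$. Hence $s_p=1$
and $c_1$ normalises $K_p$, say $c_1(v)=\beta v^{p^i}$ with $0\le i<n_p$.
Then $k_p\kappa_p=\kappa_p^{p^i}$. Our choice of $U_p$ ensures that
$k_p\ne1$, so $p$ is resonant and $i=i_p$. The norm $\nu_p$ of $\beta$ is
not $1$, as $c_1-c_0$ is bijective. Rescaling multiplies $\beta$ by an
arbitrary element of norm $1$, so we can arrange that $c_1=\tau_p$. For a
resonant prime with $c_1=0$ we take $\nu_p=0$.
\end{proof}

\begin{lemma}\label{exist}
For each labelled parameter $X=(k,s,\eps,\nu)$ there is a skew brace
$B(X)$, unique up to isomorphism, with soluble additive group,
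multiplicative group $M$ and local data (\ref{data}). Its additive group
is $H(k,s)$.
\end{lemma}

\begin{proof}
Uniqueness is Lemma \ref{determ}. For existence, we divide the primes into
three layers. The first consists of those $q$ with $k_q=\kappa_q=1$. The
second consists of the other primes which divide some $d_pe_p\delta_p$,
and the third of all the rest.

Every prime factor of $d_qe_q\delta_q$ lies in an earlier layer than $q$.
This is clear unless $q$ is in the second layer. In that case $q\mid N$,
so $s_q=1$, and each $r\mid d_q$ has $k_r=\kappa_r=1$ by (P1) and (S1).
If moreover $\kappa_q\ne1$, then $q$ divides no $e_p\delta_p$. So it
divides some $d_p$, and (S1) gives $\delta_q=d_q$.

Order the primes by layers, and adjoin them one at a time using
Proposition \ref{ext}. Suppose that $G^\flat$ has been built from the
primes before $p$. We only need a representation of $G^\flat$ on $K_p$ in
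which $x_i$ acts as $\pi_{p,i}(x)$. This rule defines a homomorphism on
each $G_q$, since $\mu_p(K_q)$ and $\rho_p(K_q)$ commute. It sends $t_q$
to $a_{pq}$ if $q\mid N$, and is trivial on $G_q$ otherwise.

It remains to check the relations giving the action of $y_i$ on
$G_q=A_q(M_i\cap G_q)$, where $y\in K_r$ and $r$ precedes $q$. On
$M_i\cap G_q$ they hold because $\pi_{p,i}$ is a homomorphism. On $A_q$
there is nothing to prove unless $q$ and $r$ divide $N$, and then we need
$$\pi_{p,i}(1_r)\,a_{pq}\,\pi_{p,i}(1_r)^{-1}=a_{pq}^{\,\pi_{q,i}(1_r)}.$$
This is trivial if $a_{pq}=1$. If $q\mid d_p$, it follows from (P1) and
(\ref{S1}). If $q\mid e_p$, then $q$ lies in the first layer, and hence so
does $r$. Thus $\pi_{q,i}=1$, while $s_p$ fixes $k_p[r]$ by (P1) and
$\kappa_p[r]$ by (S3). So both sides equal $a_{pq}$.

In the resulting triple, $t_q$ acts on $V_p$ as $a_{pq}$. Therefore
$A\cong H(k,s)$.
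\end{proof}

For $m\in\Delta$, let $m\cdot X$ be obtained from $X$ by keeping $\eps$
and making the substitutions
\begin{equation}\label{action}
k_p\mapsto k_p^{p^{j_p(m)}m^{-1}},\qquad s_p\mapsto s_p^{m^{-1}},\qquad
\nu_p\mapsto\nu_p^{p^{j_p(m)}},
\end{equation}
where $m^{-1}$ is the inverse modulo $N$.

\begin{lemma}\label{iso}
This defines an action of $\Delta$ on labelled parameters, and
$B(X)\cong B(X')$ if and only if $X$ and $X'$ lie in the same orbit.
\end{lemma}

\begin{proof}
An isomorphism from the triple of $B(X)$ to that of $B(X')$ induces some
$\psi\in\Aut(M)$. Sylow bases are conjugate and $D$ normalises every
$K_p$. So $\psi(x)=w\psi_0(x)w^{-1}$, where $w\in M'$ and $\psi_0$
restricts to maps $f_p\in\GL(K_p)$. Let $m\in\Z_N^\times$ be such that
$f_q$ is multiplication by $m$ for all $q\mid N$. Then
$f_p\kappa_pf_p^{-1}=\kappa_p^m$. Hence $m\in\Delta$, and $f_p$ lies in
$\GamL(K_p)$ with Galois part $v\mapsto v^{p^j}$, where $j=j_p(m)$.

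The isomorphism respects the canonical decomposition $P_p=V_p\oplus U_p$.
It acts on $U_p$ as $f_p$, and on $V_p$ as a map $h_p$ with
$h_pc_i=c'_if_p$. From (\ref{data}) we get $\eps'_p=\eps_p$ and
$h_p=f_p$. Therefore
$$f_p\,\rho_p(1_q)\,f_p^{-1}
=\rho'_p(w)\,\rho'_p(1_q)^m\,\rho'_p(w)^{-1}\qquad\text{for }q\mid N,$$
where $\rho'_p(w)$ is a scalar because $w\in M'$. Comparing Galois parts
gives $s_p=(s'_p)^m$. Comparing scalars for $q\nmid e_p$ then gives
$k_p^{p^j}=(k'_p)^m$. If $p$ is resonant with $\eps_p=1$, then $k'_p=k_p$
and $\tau'_p=f_p\tau_pf_p^{-1}$, so $\nu'_p=\nu_p^{p^j}$. Thus
$X'=m\cdot X$.

Conversely, let $m\in\Delta$. There is an automorphism of $M$ acting as
multiplication by $m$ on $K_q$ for $q\mid N$, and as
$v\mapsto v^{p^{j_p(m)}}$ on $K_p$ for $p\nmid N$. Change the
identification of the multiplicative group of $B(X)$ with $M$ by this
automorphism, and rescale as in Lemma \ref{necessary}. We obtain a
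labelled parameter $X'$ with $B(X')\cong B(X)$. Rescaling does not affect
the $K_q$ with $q\mid N$, so the calculation above shows that
$X'=m\cdot X$. Since each $j_p$ is a homomorphism, (\ref{action}) is an
action.
\end{proof}

By Lemmas \ref{necessary}--\ref{iso}, $b(M,A)$ is the number of
$\Delta$-orbits on the labelled parameters with $(k,s)\in\CC(A)$. We count
the fixed points of each $m\in\Delta$. By (\ref{action}), $m$ fixes
$(k,s)$ if and only if $m\in\Delta_A$.

Let $p$ be resonant. Then $p\nmid N$ and $s_p=1$. Also $d_p\mid\delta_p$,
so each $q\mid d_p$ has $k_q=\kappa_q=1$. Hence (S1)--(S3) place no
restriction on $\eps_p$. The sign $\eps_p=-1$ carries no further label.
The sign $\eps_p=1$ carries a label $\nu_p\ne1$, which is fixed by $m$
exactly when it lies in the field of order $p^{\gcd(i_p,j_p(m),n_p)}$. So
the two signs at $p$ together give $p^{\gcd(i_p,j_p(m),n_p)}$ fixed
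choices. For $m\in\Delta_A$, the number of fixed labelled parameters over
$(k,s)$ is therefore
$$|\EE(k,s)|\prod_{p\in R(k,s)}\frac{p^{\gcd(i_p,j_p(m),n_p)}}2,$$
and the orbit-counting lemma gives the formula for $b(M,A)$.

If $A$ is metabelian, then $s=1$, so $k_q=1$ for all $q\mid d$. Conditions
(S2) and (S3) are then empty, and (S1) says that $\gcd(d,\gamma)=1$,
whatever the signs. This proves Theorem \ref{main}.

\section{Insoluble Additive Groups}

To prove Theorem \ref{insol}, we use two known results. The first is due
to Wielandt \cite[Theorem 7.2.5]{LS}: if a subgroup $R_1$ of a finite
group permutes with every conjugate of a subgroup $R_0$, then $[R_0,R_1]$
is subnormal. The second \cite{Wa,Bo} says that a nonabelian simple group
with abelian Sylow $2$-subgroups is $J_1$, a Ree group
${}^2G_2(3^{2a+1})$, or $\PSL_2(Q)$ with $Q$ even or $Q\equiv\pm3\pmod 8$.
We also use Dickson's list of the subgroups of $\PSL_2(Q)$
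\cite[II.8.27, II.8.28]{Hu}.

\begin{proof}[Proof of Theorem \ref{insol}]
Let $G$ be a triple with $G/A\cong M$ and $A$ insoluble. We show that $M$
is exceptional. Let $S$ be a nonabelian chief factor of $G$ inside $A$,
and let bars denote images modulo $C_G(S)$. Then
$\bar G=\bar M_0\bar M_1$, and $S$ is the unique minimal normal subgroup
of $\bar G$.

Let $r$ divide both $\gamma$ and $|S|$. The Sylow $r$-subgroup $R_i$ of
$\bar M_i$ is normal in $\bar M_i$, so $R_0R_1$ is a Sylow subgroup of
$\bar G$. Every conjugate of $R_0$ has the form $R_0^y$ with
$y\in\bar M_1$, and $R_0^yR_1=(R_0R_1)^y$. By Wielandt's theorem,
$[R_0,R_1]\le O_r(\bar G)=1$. Conjugating by $\bar M_1$, we see that $R_1$
centralises the normal closure of $R_0$. As $C_{\bar G}(S)=1$, one of the
$R_i$ is trivial. The other is a Sylow subgroup of $\bar G$. It meets $S$,
and so lies in $S$, because $\bar M_i\cap S$ is a Hall subgroup of
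$\bar M_i$. In particular, $r\nmid|\bar G:S|$. A prime not dividing
$\gamma$ divides $n$ at most once, so all Sylow subgroups of $S$ are
abelian.

Since $4$ divides $|S|$, we have $n_2\ge2$ and $2\mid\gamma$. By symmetry,
we may assume that $\bar M_1$ has odd order and that $\bar M_0$ contains
and normalises a Sylow $2$-subgroup $E\le S$ of $\bar G$. The group
$\bar M_0$ acts irreducibly on $E\cong K_2$ as $\langle\kappa_2\rangle$,
and $E$ is the direct sum of its intersections with the simple factors of
$S$. If there were several factors, some scalar of prime order would
permute these summands nontrivially, and would fix a nonzero vector. So
$S$ is simple.

The Ree groups have nonabelian Sylow $3$-subgroups. If $S=J_1$, then
$\bar G=S$ and $|\bar M_0|\le|N_S(E)|=168$, whereas proper subgroups of
$J_1$ have index at least $266$ \cite{At}. Hence $S=\PSL_2(Q)$, with
$Q=\ell^a$ for a prime $\ell$, and $|\bar G:S|$ is an odd divisor of $a$.
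If an odd prime $r$ divides both $a$ and $|S|$, then $r^2$ divides $Q$ or
$Q^2-1$, so $r\mid\gamma$. It follows that $|S|$ and $|\bar G:S|$ are
coprime. Comparing orders, we get $S=S_0S_1$ with $S_i=S\cap\bar M_i$.
Each nontrivial Sylow subgroup of $S_i$ is isomorphic to a Sylow subgroup
of $M$.

If $Q$ is odd and $Q>5$, then $S_0\le N_S(E)\cong A_4$. So $S_1$ has index
at most $12$, which forces $Q=11$ and $|S_1|=55$. Then $n_2=2$,
$\delta_2=3$ and $5\mid N$. Otherwise, as $\PSL_2(5)\cong\PSL_2(4)$, we
may take $Q=2^{n_2}$. Now $N_S(E)$ has index $Q+1$ and $S_1$ has odd
order, so $S_1$ is cyclic of order $Q+1$ and $S_0=N_S(E)$. Hence $Q+1$
divides $N$ and $\delta_2=Q-1$. In both cases $M$ is exceptional.
\end{proof}

\section{An Example of Order $168$}

Let $M=(\F_8\rtimes C_7)\times C_3$. Then $N=21$, $\gamma=2$,
$\delta_2=7$, and $\Delta$ consists of the six $m\in\Z_{21}^\times$ which
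are powers of $2$ modulo $7$. As $9\nmid N$, the group $M$ is not
exceptional. The parameters fall into four classes, shown in Table
\ref{t168}. Every resonant factor equals $1$.

\begin{table}[ht]
\centerline{
\begin{tabular}{|c|ccc|c|c|c|c|}\hline
$A$ & $d_2$ & $e_2$ & $d_7$ & $|\CC(A)|$ & $\sum|\EE(k,s)|$ &
$|\Delta_A|$ & $b(M,A)$\\ \hline
$C_2^3\times C_{21}$ & $1$&$1$&$1$ & $1$ & $1$ & $6$ & $1$\\
$C_2^3\times(C_7\rtimes C_3)$ & $1$&$1$&$3$ & $2$ & $4$ & $3$ & $2$\\
$M$ & $7$&$1$&$1$ & $6$ & $12$ & $6$ & $12$\\
$\F_8\rtimes\GamL(\F_8)$ & $7$&$3$&$3$ & $12$ & $4$ & $3$ & $2$\\ \hline
\end{tabular}}
\vskip3mm
\caption{Skew braces with multiplicative group
$(\F_8\rtimes C_7)\times C_3$.}\label{t168}
\end{table}

In the last row $A$ has derived length $3$. There (S1) requires
$\eps_7=\eps_2$ and (S3) requires $k_2=\kappa_2^{-\eps_2}$, leaving two
choices for $\eps_2$ and two for $s_2$. In all, $M$ is the multiplicative
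group of $17$ skew braces.

\section{Special Cases}

\subsection{When $n$ is squarefree}

Here every group of order $n$ is a metabelian NH-group, $N=n$, and no
prime is resonant. Put $\delta=\lcm_p(\delta_p)$. Then $\Delta$ and
$\Delta_A$ consist of the $m$ congruent to $1$ modulo $\delta$ and modulo
$\lcm(\delta,d)$ respectively, and $|\CC(A)|=\varphi(d)$. Theorem
\ref{main} gives $b(M,A)=0$ unless $\gamma$ divides $n/d$, in which case
$$b(M,A)=2^{\omega(g)}\,
\frac{\varphi(d)\varphi(\delta)}{\varphi(\lcm(\delta,d))}
=2^{\omega(g)}\varphi(\gcd(\delta,d)).$$
This is \cite[Theorem 2.2]{AB}.

\subsection{When $N$ is prime}

\begin{corollary}\label{prime}
Let $M=\bigl(\bigoplus_{p\neq q}K_p\bigr)\rtimes C_q$, where $C_q$ acts
irreducibly on each $K_p$ and $n_p=\ord_q(p)>1$. Then $\Delta$ is the
intersection of the subgroups $\langle p\rangle$ of $\Z_q^\times$, and the
total number of skew braces with multiplicative group $M$ is
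$$\frac1{|\Delta|}\sum_{m\in\Delta}\ \prod_{p\ne q}
\Bigl(2q-1+\sum_{i=1}^{n_p-1}
\bigl(p^{\gcd(i,\,j_p(m),\,n_p)}-2\bigr)\Bigr).$$
\end{corollary}

\begin{proof}
As $N=q$, the group $M$ is not exceptional. A parameter has $s=1$ and
$k_q=1$, and the other $k_p$ are arbitrary $q$th roots of unity. Also
$\Delta_A=\Delta$ for every $A$ which occurs. In Theorem \ref{main}, the
prime $p$ contributes $1$ if $k_p=1$, contributes
$p^{\gcd(i_p,j_p(m),n_p)}$ if it is resonant, and contributes $2$
otherwise. Now sum over all parameters.
\end{proof}

For example, each such group of order $3^5\cdot5^5\cdot11$ is the
multiplicative group of $25\cdot33=825$ skew braces.

\begin{remark}
If $n=p^aq$ in Corollary \ref{prime}, the additive group is abelian or
isomorphic to $M$, and
$$b(M,M)=2(q-1)+\frac1a\sum_{i=1}^{a-1}\sum_{j=0}^{a-1}
\bigl(p^{\gcd(i,j,a)}-2\bigr).$$
This is the case treated in \cite[Theorem 5.6]{Er}. For $a=2$ we get
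$p+2q-4$, in agreement with \cite[Theorem 1.6]{CCD}.
\end{remark}

\end{document}
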